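\documentclass{amsproc}
\usepackage{amssymb}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{remark}{Remark}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\E}{\mathbf E}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\cA}{\mathcal A}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cN}{\mathcal N}
\newcommand{\pp}{\boldsymbol{\pi}}
\DeclareMathOperator{\Ree}{Re}
\DeclareMathOperator{\Imm}{Im}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diam}{diam}

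\begin{document}

\title[Strong multiplicity one with infinitely many exceptions]{Strong multiplicity one for GL$(n)$ with infinitely many exceptional primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

Let $\pi$ and $\pi'$ be unitary cuspidal automorphic representations of $\GL_n(\A_F)$, with $F$ a number field and $n\ge2$, whose local components are isomorphic outside a set $S$ of primes. If $S$ is finite, then $\pi\simeq\pi'$ (\cite{JS}). Ramakrishnan conjectured that it is enough for $S$ to have density less than $1/(2n^2)$ (\cite{Ra2}), and he proved this for $n=2$ (\cite{Ra1}). The conjecture follows from the Ramanujan conjecture (\cite{Raj}), and weaker forms of it follow from cases of functoriality (\cite{Wal}). For general $n$ it is open even when $S$ has density $0$; see \cite{Ma} for a survey. The difficulty is that the mean square of the Hecke eigenvalues might be carried by a thin set of primes where they are very large.

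We know of two earlier unconditional results for general $n$. Ramakrishnan treated the set of primes of degree $\ge2$ in a Galois extension (\cite{Ra3}, \cite{Ra4}). For a set with no special structure, Rajan showed that $\pi\simeq\pi'$ provided $\sum_{\fp\in S}N\fp^{-2/(n^2+1)}$ converges (\cite{Raj}). Our main result replaces this exponent by one of order $1/n$.

\begin{thmA}
Let $0<\alpha<5/(48n)$. If $\pi\not\simeq\pi'$, then for all sufficiently large $X$,
\[ \#\{\fp : N\fp\le X,\ \pi_\fp\not\simeq\pi'_\fp\}>X^\alpha. \]
In particular, $\pi\simeq\pi'$ as soon as $\sum_{\fp\in S}N\fp^{-1/(10n)}$ converges.
\end{thmA}

This improves on Rajan's theorem for every $n\ge20$. His argument turns a bound $N\fp^\theta$ for the Satake parameters into the exponent $1-2\theta$. To obtain Theorem A in that way one would need $\theta=\frac12-\frac5{96n}$. The known value is $\frac12-\frac1{n^2+1}$ (\cite{LRS}), and even Artin holomorphy is at present only known to give $\frac12-\frac1{n^2}$, over $\Q$ (\cite{Ind}).

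We do not prove Ramakrishnan's conjecture in general. We do reach sets of positive density in two situations, where it suffices to compare the Hecke eigenvalues $a_\pi(\fp)$. In the first, which includes all sets defined by congruences, we obtain the conjecture with its sharp constant.

\begin{thmB}
Let $E/F$ be a Galois extension with nilpotent group $G$, and let $Y\subset G$ be a union of conjugacy classes with $|Y|<|G|/(2n^2)$. If $a_\pi(\fp)=a_{\pi'}(\fp)$ for all but finitely many $\fp$ whose Frobenius class is not in $Y$, then $\pi\simeq\pi'$.
\end{thmB}

The second is conditional, though it assumes nothing about temperedness or functoriality.

\begin{thmC}
Assume the Riemann hypothesis for the single function $L(s,\pi\times\tilde\pi)$. If $\pi'\not\simeq\pi$, then the primes with $a_\pi(\fp)\ne a_{\pi'}(\fp)$ have lower Dirichlet density at least $c_0/(n^4[F:\Q]^2)$, where $c_0>0$ is an absolute constant.
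\end{thmC}

Let us outline the proof of Theorem A. The quotient $L(s,\pi\otimes\chi)/L(s,\pi'\otimes\chi)$ is an Euler product over $S$. Such quotients are used in \cite{DS} for finite $S$, and in \cite{MR} for certain infinite $S$, where the product can be made to converge on the critical line. Ours need not converge there, so we count its zeros and poles instead. If $\chi$ has conductor about $Q$, their density is $O(n\log Q)$. By the explicit formula, this bounds the rank of a truncated convolution operator formed from the primes of $S$ up to $X$, apart from a small error. On the other hand, if $S$ has somewhat fewer than $Q^{1/2}$ elements up to $X$, then the values $\chi(\fp)$ at these primes behave like independent variables up to the fourth moment, even though $X$ is far larger than $Q$. This forces the zeros and poles to have density $\gg\log X$. Hence $\log X\ll n\log Q$.

The idea of counting zeros through the rank of a form coming from the explicit formula, wherever the zeros may lie, is taken from Alp\"oge and Furman (\cite{AF}); see also Wang (\cite{Wan}). The use of Hecke characters of infinite order to deal with units is due to Blomer and Brumley (\cite{BB}), and the averaging over prime moduli to Duke and Iwaniec (\cite{DI}). What we add is that a sparse Euler product lets one use these tools far beyond the conductor.

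Theorem B is a short deduction from solvable base change and Jiang's proof of Hypothesis H (\cite{Ji}). Theorem C rests on the boundedness of $|a_\pi(\fp)|^4$ on average, which we get by counting close pairs of zeros, in the manner of Montgomery (\cite{Mo}), at two different scales. Mean value bounds with a loss of $X^\epsilon$ are familiar consequences of such hypotheses (cf.\ \cite{CG}), but here no unbounded loss is allowed.

\section{Notation and preliminaries}

Put $d=[F:\Q]$. We write $\pp=3.14\ldots$ in boldface. Hecke characters are unitary, and implied constants may depend on $F$, $\pi$ and $\pi'$ unless we say otherwise. For a prime power $\fa=\fp^k$ let $\Lambda(\fa)=\log N\fp$, and define $a_\Pi(\fa)$, for a standard or Rankin--Selberg $L$-function $L(s,\Pi)$, by
\[ -\frac{L'}{L}(s,\Pi)=\sum_\fa\Lambda(\fa)a_\Pi(\fa)N\fa^{-s}. \]
We need one pointwise bound and one bound on average. Both hold for any unitary cuspidal $\pi$ on $\GL(n)$ over any number field.

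\begin{theorem}[\cite{LRS}, \cite{MS}] \label{lrs}
Put $\theta=\frac12-\frac1{n^2+1}$. Then $|a_\pi(\fa)|\le nN\fa^\theta$, and $L(s,\pi_\infty)$ has no pole in $\Ree(s)>\theta$.
\end{theorem}

\begin{theorem}[Jiang \cite{Ji}] \label{jiang}
The series $\sum_\fp\sum_{k\ge2}|a_\pi(\fp^k)|^2N\fp^{-k\sigma}$ converges for $\sigma>1-\frac1{n^2+1}$.
\end{theorem}

Let $\tau$ and $\tau'$ be unitary cuspidal representations of general linear groups over the same number field. Put $[\tau,\tau']=1$ if they are isomorphic, and $[\tau,\tau']=0$ otherwise. By \cite{JS} and \cite{Sh}, the order of $L(s,\tau\times\tilde\tau')$ at $s=1$ is exactly $-[\tau,\tau']$. In its logarithmic derivative we may discard the higher prime powers, by Theorem \ref{jiang} and Cauchy--Schwarz. So, as $s\to1^+$,
\begin{equation} \label{rs1}
\sum_\fp\frac{a_\tau(\fp)\overline{a_{\tau'}(\fp)}\log N\fp}{N\fp^s}=\frac{[\tau,\tau']}{s-1}+O(1),
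\end{equation}
and by integration
\begin{equation} \label{rs2}
\sum_\fp\frac{a_\tau(\fp)\overline{a_{\tau'}(\fp)}}{N\fp^s}=[\tau,\tau']\log\frac1{s-1}+O(1).
\end{equation}

Now put
\[ c(\fa)=\Lambda(\fa)\frac{a_\pi(\fa)-a_{\pi'}(\fa)}{N\fa^{1/2}},\qquad c^*(\fp)=\sum_{k\ge1}|c(\fp^k)|. \]

\begin{lemma} \label{mass}
Suppose $\pi\not\simeq\pi'$. Then, as $U\to\infty$,

(i) $\sum_{N\fa\le e^U}|c(\fa)|^2\sim U^2$; and

(ii) $\sum_{N\fp\le e^U}c^*(\fp)^4\ll U^2$.
\end{lemma}

\begin{proof}
By \eqref{rs1} and Karamata's Tauberian theorem,
\[ \sum_{N\fp\le e^U}|a_\pi(\fp)-a_{\pi'}(\fp)|^2\frac{\log N\fp}{N\fp}\sim2U. \]
Partial summation gives $\sum_{N\fp\le e^U}|c(\fp)|^2\sim U^2$. Also $\sum_\fp\sum_{k\ge2}k^2|c(\fp^k)|^2$ converges by Theorem \ref{jiang}, and (i) follows. Theorem \ref{lrs} shows that $c^*(\fp)$ is bounded. Hence $c^*(\fp)^4\ll c^*(\fp)^2\ll\sum_{k\ge1}k^2|c(\fp^k)|^2$, which gives (ii).
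\end{proof}

Next we recall the explicit formula and the standard counts of zeros. The zeros of a completed $L$-function are written $\frac12+i\gamma$, so that $|\Imm\gamma|\le\frac12$, and are counted with multiplicity. Let $h$ be entire and rapidly decreasing in horizontal strips, and put $g(u)=\frac1{2\pp}\int_\R h(t)e^{-itu}\,dt$. The formula in question is
\begin{multline} \label{ef}
\sum_\gamma h(\gamma)=\frac1{2\pp}\int_\R h(t)\omega_\Pi(t)\,dt\\
-\sum_\fa\frac{\Lambda(\fa)}{N\fa^{1/2}}\Big(a_\Pi(\fa)g(\log N\fa)+\overline{a_\Pi(\fa)}g(-\log N\fa)\Big),
\end{multline}
where $\omega_\Pi$ comes from the conductor and the gamma factors. Call a Hecke character $\chi$ \emph{small at infinity} if $\chi_v=|\cdot|_v^{it_v}$ with $|t_v|\le1$ for all $v\mid\infty$.

\begin{theorem}[{\cite[\S\S5.3, 5.5]{IK}, \cite[\S2]{RS}}] \label{explicit}
\leavevmode
\begin{enumerate}
\item[(a)] Let $\Pi=\pi\otimes\chi$ with $\chi$ small at infinity, and let $q$ be the conductor of $L(s,\Pi)$. Then \eqref{ef} holds, with $\omega_\Pi(t)=\log q+O(\log(2+|t|))$. There are $O(\log q+\log(2+|t|))$ zeros with $|\Ree\gamma-t|\le1$, and for $T\ge2$ the number with $|\Ree\gamma|\le T$ is
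\[ \frac T\pp\log q+O(T\log T+\log q). \]
These estimates are uniform in $\chi$.
\item[(b)] Let $\Pi=\pi\times\tilde\pi$. Then \eqref{ef} holds with $\omega_\Pi(t)=n^2d\log(2+|t|)+O(1)$, up to an error $O(\max_\Omega|h|)$. Here $\Omega$ is a compact subset of $|\Imm z|\le1$ depending only on $\pi$.
\end{enumerate}
\end{theorem}

The error in (b) accounts for the poles at $0$ and $1$, and for the finitely many poles of the gamma factors in $\Ree(s)\ge\frac12$. In (a) there are no such poles, by Theorem \ref{lrs}.

Finally, fix a smooth even function $\psi$ of integral $1$ which is positive on $(-\frac12,\frac12)$ and zero elsewhere. Put $g_0=\psi*\psi$ and $h_0(z)=\int_\R g_0(u)e^{izu}\,du$. Then $g_0$ is positive on $(-1,1)$ and zero elsewhere. The function $h_0$ is even, non-negative on $\R$ and positive on $[-2,2]$, and $h_0(0)=1$.

\section{Orthogonality}

We construct here the family of characters over which we will average. It is essential that the bound in (ii) grows only logarithmically with the ideal.

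\begin{lemma} \label{family}
Let $\cQ$ be a finite non-empty set of primes of $F$. There is a probability measure on the Hecke characters of $F$, with expectation $\E$, such that

(i) every $\chi$ in its support is small at infinity and has conductor dividing some $\fq\in\cQ$; and

(ii) if $\fb\ne\fc$ are integral ideals prime to $\cQ$, then
\[ \E\,\chi(\fb\fc^{-1})\ll_F\frac{\log N(\fb\fc)}{|\cQ|}. \]
\end{lemma}

\begin{proof}
For $\fq\in\cQ$, let $V_\fq$ be the group of finite id\`eles which are units everywhere and are congruent to $1$ modulo $\fq$. For $x\in\A_F^\times$ put
\[ f_\fq(x)=1_{V_\fq}(x_{\mathrm{fin}})\prod_{v\mid\infty}h_0(\log|x_v|_v),\qquad \Theta_\fq(x)=\sum_{\xi\in F^\times}f_\fq(\xi x). \]
Then $\Theta_\fq$ is continuous and integrable on $\A_F^\times/F^\times$, and $\Theta_\fq(1)\ge1$. By unfolding, its Fourier transform at $\chi$ vanishes unless $\chi$ is trivial on $V_\fq$ and $\chi_v=|\cdot|_v^{it_v}$ for all $v\mid\infty$. In that case it is a positive constant times $\prod_vg_0(t_v)$. It is therefore non-negative and compactly supported. By Fourier inversion,
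\[ \Theta_\fq(x)/\Theta_\fq(1)=\int\chi(x)\,d\mu_\fq(\chi) \]
for a probability measure $\mu_\fq$ satisfying (i). We take the average of the $\mu_\fq$ over $\cQ$.

For (ii), let $x$ be an id\`ele representing $\fb\fc^{-1}$ whose components are $1$ at all places not dividing $\fb\fc$. Then $f_\fq(\xi x)$ vanishes unless $(\xi)=\fc\fb^{-1}$ and $\xi\equiv1$ modulo $\fq$. So
\[ 0\le\E\,\chi(\fb\fc^{-1})\le\frac1{|\cQ|}\sum_{(\xi)=\fc\fb^{-1}}\#\{\fq:|\xi-1|_\fq<1\}\prod_{v\mid\infty}h_0(\log|\xi|_v). \]
Here $\xi\ne1$. By the product formula, the number of $\fq$ on the right is at most
\[ \log_2\prod_v\max(1,|\xi-1|_v)\ll_F1+\log N\fb+\sum_{v\mid\infty}\big|\log|\xi|_v\big|. \]
The vectors $(\log|\xi|_v)_{v\mid\infty}$ lie in one translate of the unit lattice, and each arises from a bounded number of $\xi$. Since $h_0$ decreases rapidly, (ii) follows.
\end{proof}

\section{Rank}

In this section and the next we suppose that Theorem A is false for $\pi\not\simeq\pi'$ and $\alpha$. Let $S$ consist of the primes where $\pi_\fp\not\simeq\pi'_\fp$, together with those where $\pi$ or $\pi'$ is ramified. Then there are arbitrarily large $X$ with
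\[ \#\{\fp\in S:N\fp\le X\}\le2X^\alpha, \]
and all limits below are taken along such $X$. Fix $\beta$ with
\begin{equation} \label{beta}
2\alpha<\beta<\frac5{24n},
\end{equation}
and define $U$ and $Q$ by $\log X=U+U^{2/3}$ and $Q=e^{\beta U}$. Implied constants may now depend on $\alpha$ and $\beta$ too. Let $\cQ$ be the set of primes outside $S$ with $Q<N\fq\le2Q$. By the prime ideal theorem, $|\cQ|\gg Q/U$. We take the measure of Lemma \ref{family} for this $\cQ$, and $\chi$ will always lie in its support.

Introduce the cutoff
\[ \Phi(z)=\frac1{\sqrt\pp}\int_{-U}^Ue^{-(z-y)^2}\,dy. \]
For real $t$ and $y$ we have $0<\Phi(t)<1$, and
\begin{equation} \label{phi}
|\Phi(t+iy)|\le e^{y^2}\Phi(t),\qquad \Phi(t)=1_{[-U,U]}(t)+O\big(e^{-(|t|-U)^2}\big).
\end{equation}
Let $W$ be the operator on $L^2(\R)$ with Fourier multiplier $\Phi$. It is self-adjoint of norm at most $1$, and is given by convolution with
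\[ \kappa(u)=\frac1{2\pp}\int_\R\Phi(t)e^{itu}\,dt=\frac{\sin Uu}{\pp u}\,e^{-u^2/4}. \]
Let $P$ be multiplication by $1_{[0,U]}$, let $T_af(u)=f(u-a)$, and put $B_a=PT_aWP$. Thus $B_a$ has kernel $\kappa(u-v-a)$ on $[0,U]^2$, and $B_a^*=B_{-a}$.

Let $\cA$ be the set of fractional ideals $\fp^k$ with $\fp\in S$, $k\in\Z\setminus\{0\}$ and $N\fp^{|k|}\le X$. Extend $c$ to negative powers by $c(\fa^{-1})=\overline{c(\fa)}$. We will study the self-adjoint operator
\[ A_\chi=\sum_{\fa\in\cA}c(\fa)\chi(\fa)B_{\log N\fa}. \]
Write $\|\cdot\|_2$ for the Hilbert--Schmidt norm.

\begin{prop} \label{rank}
We have $A_\chi=Z_\chi+R_\chi$, where, uniformly in $\chi$,
\[ \rank Z_\chi\le(2n\beta+o(1))\frac{U^2}\pp,\qquad \|R_\chi\|_2\ll U\log U. \]
\end{prop}

\begin{proof}
The character $\chi$ is unramified outside one prime $\fq\in\cQ$, and $\pi_\fq\simeq\pi'_\fq$ is unramified. So $\pi\otimes\chi$ and $\pi'\otimes\chi$ have the same Euler factor at $\fq$. Their conductors are those of $\pi$ and $\pi'$ multiplied by a common factor, which is $1$ or $N\fq^n$. In particular,
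\[ \omega(t):=\omega_{\pi\otimes\chi}(t)-\omega_{\pi'\otimes\chi}(t)\ll\log(2+|t|). \]
For $u,v\in[0,U]$, apply \eqref{ef} to both twists with $h(z)=\Phi(z)e^{iz(u-v)}$, for which $g(x)=\kappa(u-v-x)$. Subtracting, we get
\begin{multline} \label{kernel}
\sum_\fa c(\fa)\chi(\fa)\kappa(u-v-\log N\fa)\\
=\frac1{2\pp}\int_\R\Phi(t)\omega(t)e^{it(u-v)}\,dt+\sum_\gamma\pm\Phi(\gamma)e^{i\gamma u}e^{-i\gamma v}.
\end{multline}
Here $\fa$ runs over all positive and negative powers of primes in $S$, and $\gamma$ runs over the zeros of both $L$-functions. The terms with $\fa\in\cA$ form the kernel of $A_\chi$.

Let $Z_\chi$ be the operator whose kernel is the part of the last sum with $|\Ree\gamma|\le U+U^{2/3}$. Each zero contributes rank at most one, whether or not $\gamma$ is real. Both conductors are $O(Q^n)$, so Theorem \ref{explicit}(a) gives the bound for the rank.

There remain three contributions to $R_\chi$. Since $|e^{i\gamma(u-v)}|\le e^{U/2}$, Theorem \ref{explicit}(a) and \eqref{phi} show that the other zeros contribute
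\[ \ll e^{U/2}\sum_{j\ge U^{2/3}-1}(U+j)e^{-j^2}\ll e^{-U} \]
to the kernel. Since $c(\fa)$ is bounded, the terms with $\fa\notin\cA$ contribute
\[ \ll\sum_{j\ge U^{2/3}-1}e^{U+j}e^{-j^2/4}\ll e^{-U}. \]
Lastly, by Plancherel, the integral in \eqref{kernel} is a kernel on $[0,U]^2$ whose squared Hilbert--Schmidt norm is at most $\frac U{2\pp}\int_\R|\Phi\omega|^2\ll U^2\log^2U$.
\end{proof}

\section{Moments}

We now show that $A_\chi$ has, on average, too many large eigenvalues for Proposition \ref{rank} to hold. Write $y_+=\max(y,0)$.

\begin{lemma} \label{trace}
Let $j\in\{2,4\}$, let $a_1,\dots,a_j$ be real, and put $s_0=0$ and $s_i=a_1+\dots+a_i$. Then $\tr(B_{a_1}\cdots B_{a_j})\ll U^2$. If $s_j=0$, then
\[ \tr(B_{a_1}\cdots B_{a_j})=\frac U\pp\big(U-\diam\{s_0,\dots,s_j\}\big)_++O\big(U\sqrt{\log U}\big). \]
The implied constants are absolute.
\end{lemma}

\begin{proof}
We have $\|WP\|_2^2=\frac U{2\pp}\int\Phi^2\ll U^2$. So each $B_a$ has operator norm at most $1$ and Hilbert--Schmidt norm $O(U)$. This gives the first claim.

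Suppose $s_j=0$, and let $P_i$ be multiplication by the characteristic function of $[s_i,s_i+U]$. Moving the translations to the right gives
\[ B_{a_1}\cdots B_{a_j}=P_0WP_1W\cdots P_{j-1}WP_0. \]
The kernel of $WP_i-P_iW$ is $\pm\kappa(u-v)$ when exactly one of $u,v$ lies in $[s_i,s_i+U]$, and is $0$ otherwise. Hence
\[ \|WP_i-P_iW\|_2^2\le2\int_\R|u|\,\kappa(u)^2\,du\ll\log U. \]
Now move $P_1,\dots,P_{j-1}$ to the left. Each interchange produces an error containing one commutator and the last factor $WP_0$, so it changes the trace by $O(U\sqrt{\log U})$. We arrive at $1_JW^jP_0$, where $J=\bigcap_i[s_i,s_i+U]$. By \eqref{phi} its trace is
\[ \frac{|J|}{2\pp}\int_\R\Phi^j=|J|\Big(\frac U\pp+O(1)\Big), \]
and $|J|=(U-\diam\{s_0,\dots,s_j\})_+$.
\end{proof}

\begin{prop} \label{moments}
We have
\[ \E\tr A_\chi^2\sim\frac23\cdot\frac{U^4}\pp,\qquad \E\tr A_\chi^4\sim\frac{16}{15}\cdot\frac{U^6}\pp. \]
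\end{prop}

\begin{proof}
For $j=2,4$, expand
\[ \E\tr A_\chi^j=\sum_{\fa_1,\dots,\fa_j\in\cA}c(\fa_1)\cdots c(\fa_j)\,\E\,\chi(\fa_1\cdots\fa_j)\,\tr(B_{\log N\fa_1}\cdots B_{\log N\fa_j}). \]
First consider the terms with $\fa_1\cdots\fa_j\ne(1)$. For these the expectation is $O(U^2/Q)$ by Lemma \ref{family}, and the trace is $O(U^2)$. Since $|\cA|\ll UX^\alpha$, Cauchy--Schwarz and Lemma \ref{mass} give
\[ \Big(\sum_{\fa\in\cA}|c(\fa)|\Big)^2\ll U^3X^\alpha. \]
So these terms contribute $O(U^{10}X^{2\alpha}/Q)$, which tends to $0$ by \eqref{beta}.

For the other terms, let $\nu_U$ be the measure on $\R$ which places the mass $|c(\fa)|^2/U^2$ at $(\log N\fa)/U$ for each $\fa\in\cA$. It is symmetric, and by Lemma \ref{mass}(i) it converges weakly to $2|x|\,dx$ on $[-1,1]$. When $j=2$ we must have $\fa_2=\fa_1^{-1}$. Thus Lemma \ref{trace} gives
\[ \frac\pp{U^4}\,\E\tr A_\chi^2\longrightarrow\int_{-1}^12|x|(1-|x|)\,dx=\frac23. \]

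When $j=4$, the terms in which all the $\fa_i$ are powers of one prime contribute $O(U^4)$ in absolute value, by Lemma \ref{mass}(ii). So we may remove or repeat them freely. Every other solution of $\fa_1\fa_2\fa_3\fa_4=(1)$ has exactly one of the forms
\[ (\fa,\fa^{-1},\fb,\fb^{-1}),\qquad(\fa^{-1},\fb,\fb^{-1},\fa),\qquad(\fa,\fb,\fa^{-1},\fb^{-1}). \]
Put $x=(\log N\fa)/U$ and $y=(\log N\fb)/U$. The diameter in Lemma \ref{trace} is $U\diam\{0,x,y\}$ for the first two forms, and $U(|x|+|y|)$ for the third. Therefore
\[ \frac\pp{U^6}\,\E\tr A_\chi^4\longrightarrow\iint_{[-1,1]^2}4|xy|\Big(2\big(1-\diam\{0,x,y\}\big)_++\big(1-|x|-|y|\big)_+\Big)\,dx\,dy. \]
We split this integral into quadrants, and use
\[ \iint_{[0,1]^2}xy\,(1-\max(x,y))\,dx\,dy=\frac1{20},\qquad\iint_{[0,1]^2}xy\,(1-x-y)_+\,dx\,dy=\frac1{120}. \]
The limit is $4\big(2(\frac2{20}+\frac2{120})+\frac4{120}\big)=\frac{16}{15}$.
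\end{proof}

\begin{proof}[Proof of Theorem A]
Let $P_\chi$ be the orthogonal projection onto the range of $Z_\chi$. Then $(1-P_\chi)A_\chi=(1-P_\chi)R_\chi$. By Cauchy--Schwarz for the Hilbert--Schmidt inner product,
\[ \tr A_\chi^2=\tr(P_\chi A_\chi^2)+\|(1-P_\chi)R_\chi\|_2^2\le(\rank Z_\chi)^{1/2}(\tr A_\chi^4)^{1/2}+\|R_\chi\|_2^2. \]
Insert the bounds of Proposition \ref{rank}, take expectations, and use $\E(\tr A_\chi^4)^{1/2}\le(\E\tr A_\chi^4)^{1/2}$. On dividing by $U^4/\pp$ and applying Proposition \ref{moments}, we find
\[ \frac23\le\Big(2n\beta\cdot\frac{16}{15}\Big)^{1/2}. \]
This says $\beta\ge5/(24n)$, contrary to \eqref{beta}.

For the last assertion of the theorem, a set over which $\sum N\fp^{-1/(10n)}$ converges has $O(X^{1/(10n)})$ elements up to $X$, and $\frac1{10}<\frac5{48}$.
\end{proof}

\section{Base change}

To prove Theorem B, we show that $|a_\pi(\fp)-a_{\pi'}(\fp)|^2$ obeys, on average over each Frobenius class, the bound $4n^2$ that temperedness would give.

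\begin{prop} \label{class}
Let $E/F$ be Galois with nilpotent group $G$, and let $C$ be a conjugacy class in $G$. Then, as $s\to1^+$,
\[ \sum_{\mathrm{Fr}_\fp=C}\frac{|a_\pi(\fp)-a_{\pi'}(\fp)|^2}{N\fp^s}\le4n^2\,\frac{|C|}{|G|}\log\frac1{s-1}+O_E(1). \]
\end{prop}

\begin{proof}
Choose $\sigma\in C$, and let $K$ be the fixed field of $H=\langle\sigma\rangle$. As $G$ is nilpotent, $K/F$ is a succession of cyclic extensions of prime degree. By Arthur and Clozel (\cite[Chapter 3]{AC}), the base changes $\pi_K$ and $\pi'_K$ exist and are isobaric sums of unitary cuspidal representations. List the summands of both as $\tau_1,\dots,\tau_r$, with $\tau_i$ on $\GL(n_i)$, so that $\sum n_i=2n$. Put $\epsilon_i=1$ for the summands of $\pi_K$, and $\epsilon_i=-1$ for those of $\pi'_K$.

Regard a character $\eta$ of $H$ as a Hecke character of $K$. By \eqref{rs2} over $K$,
\begin{equation} \label{twisted}
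\sum_w\frac{|a_{\pi_K}(w)-a_{\pi'_K}(w)|^2\eta(w)}{Nw^s}=e(\eta)\log\frac1{s-1}+O_E(1),
\end{equation}
where $w$ runs over the primes of $K$ and $e(\eta)=\sum_{i,j}\epsilon_i\epsilon_j[\tau_i\otimes\eta,\tau_j]$. If $\tau_i\otimes\eta\simeq\tau_j$, then the central characters determine $\eta^{n_i}$. Since $H$ is cyclic, this leaves at most $n_i$ choices of $\eta$. Hence
\[ \sum_\eta|e(\eta)|\le\sum_{i,j}n_in_j=4n^2. \]
Multiply \eqref{twisted} by $\overline{\eta(\sigma)}/|H|$ and sum over $\eta$. This gives
\[ \sum_{\mathrm{Fr}_w=\sigma}\frac{|a_{\pi_K}(w)-a_{\pi'_K}(w)|^2}{Nw^s}\le\frac{4n^2}{|H|}\log\frac1{s-1}+O_E(1). \]

Let $\fp$ be unramified for $E$, $\pi$ and $\pi'$, with Frobenius class $C$. Exactly $|G|/|C|\,|H|$ primes of $E$ above $\fp$, that is, the index of $H$ in the centralizer of $\sigma$, have Frobenius $\sigma$. They lie over distinct primes $w$ of $K$, each of degree one over $\fp$ and with $\mathrm{Fr}_w=\sigma$. At such a $w$ the Hecke eigenvalues of $\pi_K$ and $\pi'_K$ are those of $\pi$ and $\pi'$ at $\fp$. The proposition follows on dropping the remaining terms, which are non-negative.
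\end{proof}

\begin{proof}[Proof of Theorem B]
If $\pi\not\simeq\pi'$, then \eqref{rs2} gives
\[ \sum_\fp\frac{|a_\pi(\fp)-a_{\pi'}(\fp)|^2}{N\fp^s}=2\log\frac1{s-1}+O(1). \]
All but finitely many non-zero terms have Frobenius class in $Y$. So Proposition \ref{class} yields $2\le4n^2|Y|/|G|$, against the hypothesis.
\end{proof}

\begin{remark}
An example of Serre shows that the constant is sharp for every $n$. Let $G$ be the product of $\{\pm1\}$ with the Heisenberg group over $\Z/n\Z$. The latter has an irreducible $n$-dimensional representation $\rho$ whose character is supported on the center. The characters of $1\otimes\rho$ and $\mathrm{sgn}\otimes\rho$ differ on exactly $|G|/(2n^2)$ elements. Being nilpotent, $G$ is a Galois group over $F$, and both representations are automorphic by \cite[Chapter 3, \S7]{AC}.
\end{remark}

\section{Density}

In this section only, we assume that all the zeros $\frac12+i\gamma$ of the completed $L$-function of $\pi\times\tilde\pi$ have $\gamma$ real. Put $m=n^2d$, and write
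\[ -\frac{L'}{L}(s,\pi\times\tilde\pi)=\sum_{N\ge2}b(N)N^{-s},\qquad M(U)=\frac1{U^2}\sum_{N\le e^U}\frac{b(N)^2}N. \]
One knows that $a_{\pi\times\tilde\pi}(\fa)\ge|a_\pi(\fa)|^2$ for every prime power $\fa$ (Brumley's appendix to \cite{ST}). So $b(N)\ge0$, and
\begin{equation} \label{four}
\sum_{N\fp\le e^U}\frac{|a_\pi(\fp)|^4\log^2N\fp}{N\fp}\le U^2M(U).
\end{equation}

\begin{prop} \label{fourth}
There is an absolute constant $C_0$ such that $M(U)\le C_0m^2$ for all sufficiently large $U$.
\end{prop}

\begin{proof}
In this proof the implied constants are absolute, and $U$ is large in terms of $\pi$ and of a parameter $\delta\in(0,\frac14]$. Put $T=e^{2U}$. For $1\le\lambda\le U$ let
\[ D_\lambda(t)=\sum_\gamma h_0(\lambda(\gamma-t)), \]
a sum of non-negative terms. For $T/4\le t\le4T$, Theorem \ref{explicit}(b) gives
\[ D_\lambda(t)=-\frac2\lambda\Ree\sum_N\frac{b(N)}{N^{1/2+it}}\,g_0\Big(\frac{\log N}\lambda\Big)+O\Big(\frac{mU}\lambda\Big). \]
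(The error from $\Omega$ is negligible, since $h_0(\lambda(z-t))\ll e^\lambda T^{-10}$ there.) The frequencies $\pm\log N$ which occur are spaced $\gg T^{-1/2}$ apart. So the mean value theorem for trigonometric polynomials gives
\begin{equation} \label{mean}
M(U/2)\ll m^2+\frac1T\int_T^{2T}D_U^2,\qquad\frac1T\int_{T/4}^{4T}D_{\delta U}^2\ll\frac{m^2}{\delta^2}+M(\delta U).
\end{equation}

We compare the two integrals by counting pairs. Let $\cN(\lambda)$ be the number of ordered pairs of zeros $\gamma,\gamma'\in[T/2,3T]$, equal or not, with $|\gamma-\gamma'|\le1/\lambda$. Let $r_j$ be the number of zeros of this range in $[j/U,(j+1)/U)$. For $t\in[T,2T]$ we have
\[ D_U(t)\ll T^{-1}+\sum_j\frac{r_j}{1+|Ut-j|^2}. \]
By Cauchy--Schwarz,
\[ \int_T^{2T}D_U^2\ll1+\frac1U\sum_jr_j^2\le1+\frac{\cN(U)}U. \]
In the other direction, $h_0\gg1$ on $[-2,2]$, so each pair counted by $\cN(\delta U)$ contributes $\gg1/(\delta U)$ to $\int_{T/4}^{4T}D_{\delta U}^2$. Since $\cN(U)\le\cN(\delta U)$, it follows that
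\[ \int_T^{2T}D_U^2\ll1+\delta\int_{T/4}^{4T}D_{\delta U}^2. \]
Together with \eqref{mean}, this shows that
\[ M(U/2)\le C_1\big(m^2/\delta+\delta M(\delta U)\big) \]
for an absolute constant $C_1\ge2$. Take $\delta=1/(2C_1)$. Then for all large $U$,
\[ M(U)\le2C_1^2m^2+\tfrac12M(U/C_1). \]
As $M$ is bounded on bounded intervals, iteration gives $\limsup M(U)\le4C_1^2m^2$.
\end{proof}

\begin{proof}[Proof of Theorem C]
For a set $\Sigma$ of primes and a function $f$ on it, put
\[ \|f\|_\Sigma^2=\Big(\log\frac1{s-1}\Big)^{-1}\sum_{\fp\in\Sigma}\frac{|f(\fp)|^2}{N\fp^s}, \]
and let $s\to1^+$. By \eqref{four}, Proposition \ref{fourth} and partial summation,
\[ \|a_\pi^2\|_\Sigma^2\le2C_0m^2+o(1). \]
Now let $\Sigma$ be the set where $a_\pi(\fp)\ne a_{\pi'}(\fp)$. Since the two functions agree outside $\Sigma$, \eqref{rs2} gives
\[ \|a_\pi-a_{\pi'}\|_\Sigma^2=2+o(1),\qquad\|a_\pi\|_\Sigma^2=\|a_{\pi'}\|_\Sigma^2+o(1). \]
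The triangle inequality then forces $\|a_\pi\|_\Sigma^2\ge\frac12-o(1)$. By Cauchy--Schwarz,
\[ \tfrac14-o(1)\le\|a_\pi\|_\Sigma^4\le\|a_\pi^2\|_\Sigma^2\,\|1\|_\Sigma^2\le(2C_0m^2+o(1))\,\|1\|_\Sigma^2. \]
Thus $\Sigma$ has lower Dirichlet density at least $1/(8C_0n^4d^2)$.
\end{proof}

\end{document}
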